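\documentclass[12pt, a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{The least totient of a residue class,\\ without characters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Garaev states that every residue class modulo a prime
$q$ contains a value $\phi(n)$ of Euler's function with $n\ll
q^{2+\varepsilon}.$ The earlier proofs rest on estimates of
Karatsuba or Rakhmonov for character sums over shifted primes. We
give a short, self-contained proof that uses no characters. The only
estimates it quotes are Chebyshev's bounds for primes and the
divisor bound.
\end{abstract}

\section{Introduction}

For a prime $q$ and an integer $a,$ write $N(q,a)$ for the least
$n\ge 1$ such that $\phi(n)\equiv a\pmod q.$ There is always such an
$n.$ The zero class contains $\phi(q^2),$ and if $1\le b<q$ is a
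primitive root, then the numbers $\phi(b^{j+1})=b^j\phi(b),$ $j\ge
0,$ meet all the other classes.

As in~\cite{G}, $A\lesssim B$ means that
$A\ll_{\varepsilon}Bq^{\varepsilon}$ for every $\varepsilon>0.$
Friedlander and Shparlinski~\cite{FSh} proved that $N(q,a)\lesssim
q^{5/2}.$ This note gives a new proof of the following improvement,
due to Garaev~\cite{G}.

\begin{theorem}
\label{thm:main} The bound $N(q,a)\lesssim q^2$ holds uniformly over
all primes $q$ and all integers $a.$
\end{theorem}

Garaev combined Karatsuba's bound~\cite{K} for the sums
$\sum_p\chi(p-1)$ with Huxley's large value estimate. The simplest
earlier proof we know is that of Cilleruelo and Garaev~\cite{CG},
which also covers reduced classes to moduli free of small prime
factors. They take $n=p_1p_2p_3$ with primes of sizes $q^{1+1/k},$
$q$ and $q^{1/k},$ and use Rakhmonov's character sum bound~\cite{R},
moment estimates and H\"older's inequality. Jha~\cite{J} extended
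their argument to reduced classes to all odd moduli. For arbitrary
classes to composite moduli there is no polynomial bound, even when
the class contains a totient; see Friedlander and Luca~\cite{FL}.

\bigskip

From~\cite{CG} we keep the shape $n=p_1p_2p_3$ and the idea of
repeating the small prime $k$ times, but we work directly with
residues. If the products $(p_1-1)(p_3-1)$ miss many classes, then
by the Cauchy--Schwarz inequality some irregularity survives when
$p_3-1$ is replaced by a product $t$ of $k$ such factors. This $t$
is spread over all of $\F_q,$ and the extra average lets us exclude
the irregularity by one trivial fact: a line in $\F_q^2$ is
determined by two of its points. Thus no theorem on character sums
or large values is needed.

The second moment computation for lines is the familiar one behind
Vinh's incidence bound~\cite{Vinh}; see Murphy and
Petridis~\cite{MP}. The passage to primes is Vinogradov's method in
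the form given by Vaughan~\cite{V}. Both are written out in full.

\section{Bilinear sums and sums over primes}

Fix a power of two $k\ge 16.$ From now on implied constants may
depend on $k,$ and $q$ is large in terms of $k.$ Put
$$
H=q^{1/k},\qquad X=qH^9.
$$
The letter $p$ denotes a prime, and $\Lambda,$ $\mu,$ $\tau$ are the
von Mangoldt, M\"obius and divisor functions.

Let $u:\F_q\to[-1,1]$ satisfy $\sum_xu(x)=0,$ let
$\gamma(1),\ldots,\gamma(q-1)\in[-1,1],$ and define
\begin{equation}
\label{eqn:f} f(n)=\frac1q\sum_{t=1}^{q-1}\gamma(t)\,u(t(n-1)).
\end{equation}
In this section we prove that, uniformly in $u$ and $\gamma,$
\begin{equation}
\label{eqn:primes} \sum_{q<p\le X}f(p)\log p\lesssim \frac XH.
\end{equation}

Clearly $|f|\le 1,$ and $f$ has period $q$ and sum zero over a
period. Hence
\begin{equation}
\label{eqn:linear} \Bigl|\sum_{n\le y}f(mn)\Bigr|\le q
\qquad\text{for all $y,$ provided that } q\nmid m.
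\end{equation}
Next, for $M,N\ge 1$ and $\alpha_m,\beta_n\in[-1,1]$ we have
\begin{equation}
\label{eqn:bilinear} \Bigl|\sum_{m\le M}\sum_{n\le
N}\alpha_m\beta_nf(mn)\Bigr|\le
MN\Bigl(\frac1q+\frac1M+\frac1N+\frac q{MN}\Bigr)^{1/2}.
\end{equation}
To see this, insert~\eqref{eqn:f} and apply the Cauchy--Schwarz
inequality in $t$ and $m.$ Each $(r,s)\in\F_q^2$ arises as $(tm,-t)$
at most $M/q+1$ times, so the square of the left side is at most
$$
\frac Mq\Bigl(\frac Mq+1\Bigr)\sum_{r,s\in\F_q}\Bigl(\sum_{n\le
N}\beta_nu(rn+s)\Bigr)^2.
$$
Open the square. If $n\not\equiv n'\pmod q,$ then $(rn+s,rn'+s)$
runs once through $\F_q^2,$ and the pair $n,n'$ contributes zero.
There are at most $N(N/q+1)$ other pairs, and each contributes at
most $q^2$ to the sum over $r,s.$ The resulting bound
$MN(M+q)(N+q)/q$ is the square of the right side
of~\eqref{eqn:bilinear}.

\bigskip

Now let $U=H^4$ and
$$
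g(n)=\sum_{d\mid n,\ d>U}\Lambda(d)=\log n-\sum_{d\mid n,\ d\le
U}\Lambda(d).
$$
Then $0\le g(n)\le\log n,$ and $g(n)=0$ for $n\le U.$ M\"obius
inversion gives Vaughan's identity in the form
\begin{equation}
\label{eqn:vaughan} \sum_{U<\ell\le X}\Lambda(\ell)f(\ell)=\sum_{m<
X/U}\mu(m)\sum_{n\le X/m}g(n)f(mn).
\end{equation}

For $m\le U$ the inner sum equals
$$
\sum_{n\le X/m}f(mn)\log n-\sum_{d\le U}\Lambda(d)\sum_{n\le
X/(md)}f(mdn).
$$
Here $md\le U^2<q,$ so this is $\lesssim qU$ by~\eqref{eqn:linear}
and partial summation. These $m$ therefore contribute $\lesssim
qU^2=X/H.$

Cover the remaining $m$ by $O(H\log X)$ consecutive intervals
$(L,L+L/H]$ with $U\le L<X/U.$ On such an interval, replace the
condition $n\le X/m$ by $n\le N,$ where $N=X/L>U.$ The new terms have
$N-N/H<n\le N,$ so there are at most $(L/H+1)(N/H+1)\ll X/H^2$ of
them, each of size at most $\log X.$ The variables are now separated,
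and~\eqref{eqn:bilinear} with $M=2L$ and $\beta_n=g(n)/\log X$ bounds
the enlarged sum by
$$
\ll X\Bigl(\frac1q+\frac1U+\frac qX\Bigr)^{1/2}\log X\lesssim \frac
X{H^2}.
$$
Summing over the intervals, we find that~\eqref{eqn:vaughan} is
$\lesssim X/H.$ The terms with $\ell\le q$ and the higher prime
powers contribute $\lesssim q+X^{1/2}\ll X/H$ to its left side. This
proves~\eqref{eqn:primes}.

\section{Proof of Theorem~\ref{thm:main}}

Since $N(q,0)\le q^2,$ suppose that $q\nmid a.$ Let $I_1,I_2,I_3$ be
the sets of primes in $(q,X],$ $(H,q]$ and $[2,H],$ respectively.
Chebyshev's bounds give
$$
\theta:=\sum_{p\in I_1}\log p\gg X,\qquad |I_2|\gg\frac q{\log q},
\qquad |I_3|\gg\frac H{\log q}.
$$
Let $E\subset\F_q$ consist of the classes that contain no product
$(p_1-1)(p_3-1)$ with $p_1\in I_1,$ $p_3\in I_3.$ We shall show that
\begin{equation}
\label{eqn:E} |E|\lesssim q^{1-1/k^2}.
\end{equation}
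This is enough. The classes $a/(p_2-1),$ $p_2\in I_2,$ are distinct,
and~\eqref{eqn:E} gives $|E|<|I_2|,$ so one of them lies outside
$E.$ As the sets $I_j$ are disjoint, we obtain
$$
\phi(p_1p_2p_3)=(p_1-1)(p_2-1)(p_3-1)\equiv a\pmod q
$$
with $p_1p_2p_3\le XqH=q^{2+10/k}.$ Here $k$ may be taken as large
as we wish, and for each $k$ the finitely many small $q$ affect only
the implied constant.

\bigskip

For real functions on $\F_q$ write $\langle
w,w'\rangle=q^{-1}\sum_xw(x)w'(x)$ and $\|w\|^2=\langle w,w\rangle.$
Define
$$
v(x)=\frac q\theta\sum_{\substack{p\in I_1\\ p-1\equiv x\ ({\rm
mod}\ q)}}\log p\ -\ 1.
$$
Then $\sum_xv(x)=0.$ Also $|v|\lesssim 1,$ because a residue class
contains at most $2X/q$ positive integers up to $X.$ Consider the
averaging operator $T$ and its adjoint,
$$
Tw(x)=\frac1{|I_3|}\sum_{p\in I_3}w\Bigl(\frac x{p-1}\Bigr),\qquad
T^*w(x)=\frac1{|I_3|}\sum_{p\in I_3}w((p-1)x).
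$$
They commute, preserve $\sum_xw(x),$ and do not increase $\max|w|.$
At each $x\in E$ we have $Tv(x)=-1,$ and so
\begin{equation}
\label{eqn:ET} |E|\le q\|Tv\|^2.
\end{equation}

Any power $S$ of $T$ commutes with $S^*,$ whence $\|S^*w\|=\|Sw\|$
for all $w.$ By the Cauchy--Schwarz inequality,
$$
\|Sv\|^2=\langle v,S^*Sv\rangle\le\|v\|\,\|S^2v\|\lesssim\|S^2v\|.
$$
Taking $S=T,T^2,T^4,\ldots,T^{k/2}$ in turn, we get
\begin{equation}
\label{eqn:doubling} \|Tv\|^k\lesssim\|T^kv\|.
\end{equation}

It remains to bound the norm of $u=T^kv.$ This function has sum
zero, and $|u|\lesssim 1.$ A product of $k$ factors $p-1$ with $p\in
I_3$ is a positive integer smaller than $H^k=q.$ Therefore
$$
(T^*)^ku(x)=\frac1q\sum_{t=1}^{q-1}\gamma(t)u(tx),
$$
where $\gamma(t)$ is $q|I_3|^{-k}$ times the number of ways of
writing the integer $t$ as such an ordered product. By the divisor
bound,
$$
0\le\gamma(t)\le q|I_3|^{-k}\tau(t)^k\lesssim 1.
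$$
Thus $(T^*)^ku(n-1)$ is the function $f(n)$ of~\eqref{eqn:f}, and
\eqref{eqn:primes} applies to it once $u$ and $\gamma$ are divided
by factors $\lesssim 1.$ Since $(T^*)^ku$ has sum zero, the term
$-1$ in $v$ contributes nothing to the inner product below, and
$$
\|T^kv\|^2=\langle v,(T^*)^ku\rangle=\frac1\theta\sum_{p\in
I_1}f(p)\log p\lesssim\frac1H.
$$
Now~\eqref{eqn:doubling} gives $\|Tv\|^2\lesssim
H^{-1/k}=q^{-1/k^2}.$ In view of~\eqref{eqn:ET}, this
proves~\eqref{eqn:E} and the theorem. \qed

\section{Remark}

The bound~\eqref{eqn:E} also shows that $N(q,a)\le q^{1+10/k}$ for
all but $\lesssim q^{1-1/k^2}$ classes $a.$

To compare the proof with~\cite{CG}, note that the Dirichlet
characters are eigenfunctions of $T,$ so
that~\eqref{eqn:doubling} does the work of H\"older's inequality
there. Also, for a nonprincipal character $\chi,$ applying
\eqref{eqn:primes} to the real and imaginary parts of $u=\chi$ and
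$\gamma=\overline\chi$ gives a power saving in $\sum_{p\le
X}\chi(p-1)\log p.$ Estimates of this kind go back to Vinogradov
(see~\cite{Vin}), and Section~2 may be read as an elementary proof
of the one case that the problem requires.

\end{document}
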